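\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Branching points in the spatial Gilbert--Steiner problem have unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $D(p,d)$ be the maximal degree of a branching point in a solution of the Gilbert--Steiner problem in $\R^d$ with cost $x^p$.
We show that $D(p,d)$ has order $(1-p)^{1-d/2}$ as $p\to1$, so it is unbounded already in $\R^3$.
For every fixed $p>1/2$ we prove that $D(p,d)\sim c(p)\,d^{1/(2-2p)}\ln d$ with an explicit $c(p)$.
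For $p$ slightly greater than $1/2$ we obtain the exact value $D(p,d)=2d-1$.
\end{abstract}

\section{Introduction}

Gilbert~\cite{gilbert} proposed a version of the Steiner tree problem in which the edges carry mass, and carrying mass jointly is cheaper than carrying it separately. The model is now also known as \emph{optimal branched transport}; see the book~\cite{bcm}. We use its finite Euclidean form, as in~\cite{cp}.

\begin{definition}
Let $\mu^+,\mu^-$ be finitely supported measures on $\R^d$ of the same total mass. A \emph{$(\mu^+,\mu^-)$-flow} is a finite simple graph $(V,E)$, $V\subset\R^d$, with non-zero real \emph{masses} $m(x,y)=-m(y,x)$ on its edges, such that
\[
\mu^+-\mu^-=\sum_{\{x,y\}\in E}m(x,y)\,(\delta_y-\delta_x).
\]
\end{definition}

Fix $p\in(0,1)$. The \emph{Gilbert--Steiner problem} asks for a \emph{minimal flow}, that is, a $(\mu^+,\mu^-)$-flow with the least value of the \emph{Gilbert functional}
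\[
\sum_{\{x,y\}\in E}|m(x,y)|^p\,\|x-y\|.
\]
A vertex outside $\supp\mu^+\cup\supp\mu^-$ is a \emph{branching point}. For $d\geq2$ we write $D(p,d)$ for the maximal degree of a branching point over all minimal flows in $\R^d$.

The angles between adjacent edges of a minimal flow are bounded from below in terms of $p$, so $D(p,d)$ is finite by a packing argument (see, e.g.,~\cite{xia}). For $p>1/2$ the resulting bound is exponential in $d$. In the plane, after the work of Lippmann, Fita Sanmart\'in and Hamprecht~\cite{lsh}, the answer was found in~\cite{cp}.

\begin{theorem}[Cherkashin--Petrov~\cite{cp}, 2023]\label{th:cp}
$D(p,2)=3$ for all $p\in(0,1)$.
\end{theorem}

The same paper asks for the maximal degree in every dimension. The strongest result known to us is the following one, which builds on the work of Volz, Brazil, Ras, Swanepoel and Thomas~\cite{volz}.

\begin{theorem}[Cherkashin~\cite{ch}, 2025]\label{th:ch}
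$D(p,d)=3$ for $p<1/2$, $D(1/2,d)=d+1$, and $D(p,d)\geq d+1$ for $p>1/2$.
\end{theorem}

This leaves the range $p>1/2$, $d\geq3$. A major question posed in~\cite{ch} is whether the degree admits a bound depending on $d$ only. Our first theorem answers it in the negative for every $d\geq3$ and gives the exact order of growth.

\begin{theorem}\label{th:fixed}
For every $d\geq2$ there are $c_d,C_d>0$ such that for all $p\in(1/2,1)$
\[
c_d\,(1-p)^{1-d/2}\leq D(p,d)\leq C_d\,(1-p)^{1-d/2}.
\]
\end{theorem}

For a fixed exponent we find the asymptotics, including the constant.

\begin{theorem}\label{th:high}
Fix $p\in(1/2,1)$ and put $q=1/(1-p)$. Then, as $d\to\infty$,
\[
D(p,d)=(1+o(1))\,\frac{\sqrt\pi\,q\,p^q}{\Gamma\left(\frac{q+1}2\right)}\left(\frac d2\right)^{q/2}\ln d.
\]
\end{theorem}

For instance, $D(3/4,d)\sim\frac{27}{64}d^2\ln d$. Finally, just above the critical exponent the degree can be computed exactly.

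\begin{theorem}\label{th:near}
For every $d\geq2$ one has $D(p,d)\geq2d-1$ for all $p\in(1/2,1)$, and there is $p_d>1/2$ such that $D(p,d)=2d-1$ for $1/2<p<p_d$.
\end{theorem}

Thus in $\R^3$ the maximal degree is $3$ for $p<1/2$, is $4$ for $p=1/2$, is $5$ for slightly larger $p$, and has order $(1-p)^{-1/2}$ as $p\to1$. The upper bounds are proved in Section~\ref{sec:main} and the lower bounds in Section~\ref{sec:examples}. All our examples have a single source. The proofs do not use Theorems~\ref{th:cp} and~\ref{th:ch}.

\section{Preliminaries}

From now on $1/2<p<1$, $\eps=1-p$ and $q=1/\eps>2$. For numbers or vectors $z_i$ we write $z_S=\sum_{i\in S}z_i$, and $t_+=\max(t,0)$.

\begin{definition}
A \emph{star} of degree $k$ in $\R^d$ consists of non-zero masses $m_1,\dots,m_k$ with zero sum and unit vectors $e_1,\dots,e_k\in\R^d$ such that the vectors $v_i=|m_i|^pe_i$ satisfy
\begin{equation}\label{eq:star}
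\|v_S\|\leq|m_S|^p\qquad\text{for all }S\subset\{1,\dots,k\}.
\end{equation}
\end{definition}

In particular $\sum v_i=0$. A star remains a star if all masses are multiplied by the same non-zero number.

The next criterion goes back to Lawlor and Morgan~\cite{lm} for Steiner trees. It was proved in~\cite{volz} when only one mass is negative, and the same argument works for arbitrary signs. Related extremal problems for unit vectors in normed spaces are studied in~\cite{sw}.

\begin{lemma}\label{l:star}
$D(p,d)$ is the maximal degree of a star in $\R^d$.
\end{lemma}

\begin{proof}
Let $OV_1,\dots,OV_k$ be the edges at a branching point $O$ of a minimal flow, let $e_i$ be their directions and $m_i=m(O,V_i)$. Then $\sum m_i=0$. Given $S$ and a unit vector $u$, reattach the edges $OV_i$, $i\in S$, to the point $O'=O+tu$, and add the edge $OO'$ with mass $m_S$ if $m_S\neq0$. As $t\to+0$, the functional changes by $t(|m_S|^p-\langle v_S,u\rangle)+o(t)$. This gives~\eqref{eq:star}.

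Conversely, take a star. The points $e_i$ are distinct, since $|m_i|^p+|m_j|^p>|m_i+m_j|^p$. Let $\mu^\pm$ be the positive and negative parts of $\sum m_i\delta_{e_i}$. Joining the origin to all $e_i$ gives a flow of cost $\sum|m_i|^p$; we show that it is minimal.

If a competitor contains a cycle, add $t\in\R$ to the masses along this cycle. The cost tends to infinity with $|t|$ and is concave between the values of $t$ at which some mass vanishes. So its minimum is attained at one of these values, and an edge can be deleted. Hence we may assume that the competitor is a forest. Choose a root in each component, and let $R_i$ be the root of the component of $e_i$. The set $S$ of indices belonging to one component has $m_S=0$, hence $v_S=0$. An edge $xy$ directed away from the root has mass $m_{S(y)}$, where $S(y)$ consists of the indices $i$ with $e_i$ in the subtree of $y$. By~\eqref{eq:star} the cost is at least
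\[
\sum_{xy}\langle v_{S(y)},y-x\rangle=\sum_i\langle v_i,e_i-R_i\rangle=\sum_i\langle v_i,e_i\rangle=\sum_i|m_i|^p.\qedhere
\]
\end{proof}

Put $g(t)=(1+t)^{2p}-1-|t|^{2p}$ for $t\geq-1$. For two-element sets, \eqref{eq:star} is the classical angle condition (see~\cite{gilbert,cp,ch}):
\begin{equation}\label{eq:angle}
2\langle v_i,v_j\rangle\leq|m_i|^{2p}\,g(m_j/m_i)\qquad\text{if }i\neq j\text{ and }|m_j|\leq|m_i|.
\end{equation}
It is convenient to linearize it.

\begin{lemma}\label{l:pair}
In a star, for $i\neq j$ and $|m_j|\leq|m_i|$,
\[
\langle v_i,v_j\rangle\leq p\,m_im_j\,|m_i|^{-2\eps},
\qquad\text{that is,}\qquad
\langle e_i,e_j\rangle\leq p\operatorname{sign}(m_im_j)\,|m_j/m_i|^{\eps}.
\]
\end{lemma}

\begin{proof}
The function $x^{2p-1}$ is subadditive. Hence $g'(t)=2p\,((1+t)^{2p-1}-t^{2p-1})\leq2p$ on $(0,1)$ and $g'(t)=2p\,((1+t)^{2p-1}+|t|^{2p-1})\geq2p$ on $(-1,0)$. As $g(0)=0$, we get $g(t)\leq2pt$ on $[-1,1]$, and~\eqref{eq:angle} applies.
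\end{proof}

By comparison of volumes, a ball of radius $r$ in $\R^d$ contains at most $(1+2r/\Delta)^d$ points with pairwise distances at least $\Delta$. Lemma~\ref{l:pair} gives $\|e_i-e_j\|^2\geq2\eps$, so
\begin{equation}\label{eq:pack}
\text{a ball of radius $A\sqrt\eps$ contains at most $(1+2A)^d$ of the vectors $e_i$.}
\end{equation}
We shall also use the following consequence of the convexity of the norm:
\begin{equation}\label{eq:conv}
\Big\|\sum_{i\in S}c_iz_i\Big\|\leq\max_{S'\subset S}\|z_{S'}\|\qquad\text{whenever all }c_i\in[0,1].
\end{equation}

The rest of this section is needed only for Theorem~\ref{th:high}. Let $Z$ be a standard Gaussian variable and $G$ a standard Gaussian vector in $\R^d$. Put
\[
\gamma=\E Z_+^q=\frac{2^{q/2-1}}{\sqrt\pi}\,\Gamma\Big(\frac{q+1}2\Big),\qquad\kappa=\frac{p^q}\gamma,\qquad N=d^{q/2}.
\]
Note that $N^{2p}=N^2/d$. In this notation Theorem~\ref{th:high} says that $D(p,d)\sim\kappa N\ln N$. Consider the function
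\[
\phi(x)=\frac{q-1}\gamma\,\exp(px)\,\E\big(Z-\exp(x/q)\big)_+ .
\]
It is positive, smooth and bounded, and $\phi'$ is integrable. The substitution $\tau=\exp(x/q)$ gives
\[
\int_\R\phi=\frac{q(q-1)}\gamma\,\E\int_0^{Z_+}\tau^{q-2}(Z-\tau)\,d\tau=1.
\]
Since $pq=q-1$, for all $a,t>0$ we have
\begin{equation}\label{eq:phi}
\E(a^pZ-ta)_+=\frac\gamma{q-1}\,t^{1-q}\,\phi(\ln a+q\ln t).
\end{equation}

\begin{lemma}\label{l:half}
For unit vectors $e_i\in\R^d$, $i\in T$, there is $S\subset T$ with $\|e_S\|\geq|T|/\sqrt{2\pi d}$.
\end{lemma}

\begin{proof}
We have $|T|/\sqrt{2\pi}=\E\sum_{i\in T}\langle e_i,G\rangle_+\leq\max_S\|e_S\|\cdot\E\|G\|$, and $\E\|G\|\leq\sqrt d$.
\end{proof}

\begin{definition}
Fix $b>0$. A \emph{window} of a star with centre $y\in\R$ is the set $W$ of all indices $i$ for which $m_i$ has a prescribed sign and $\big|\ln|m_i|-y\big|\leq b$. Its \emph{weight} is $F(W)=\sum_{i\in W}\phi(\ln|m_i|-y)$.
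\end{definition}

\begin{lemma}\label{l:window}
There is $C=C(p,b)$ such that every window $W$ has the following properties:
\begin{itemize}
\item[(i)] $\|e_S\|\leq C|S|^p$ for all $S\subset W$, and $|W|\leq CN$;
\item[(ii)] $F(W)\leq\kappa\,(r+q)^{q/2}+C\sum_{i\in W}\|e_i-Pe_i\|$ for every orthogonal projection $P$ of rank $r$.
\end{itemize}
\end{lemma}

\begin{proof}
After rescaling, $y=0$ and $m_i\in[\exp(-b),\exp(b)]$ for $i\in W$. As $e_i=m_i^{-p}v_i$, inequalities~\eqref{eq:conv} and~\eqref{eq:star} give $\|e_S\|\leq\exp(2pb)|S|^p$. Lemma~\ref{l:half} then gives $|W|^{1-p}\leq C\sqrt d$, which completes~(i).

For $x\in\R^d$ let $S=\{i\in W:\langle v_i,x\rangle>m_i\}$. Then
\[
\sum_{i\in W}(\langle v_i,x\rangle-m_i)_+\leq m_S^p\|x\|-m_S\leq\max_{s\geq0}\,(s^p\|x\|-s)=\frac{p^{q-1}}q\|x\|^q.
\]
Substitute $x=PG$ and take expectations. Replacing $\langle v_i,PG\rangle$ by $\langle v_i,G\rangle$, which is distributed as $m_i^pZ$, changes the expectation of the $i$-th term by at most $m_i^p\|e_i-Pe_i\|$. So~\eqref{eq:phi} with $t=1$ yields
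\[
F(W)\leq\kappa\,\E\|PG\|^q+C\sum_{i\in W}\|e_i-Pe_i\|.
\]
For $l=\lceil q/2\rceil$ we have $\E\|PG\|^{2l}=r(r+2)\cdots(r+2l-2)\leq(r+q)^l$. Hence $\E\|PG\|^q\leq(r+q)^{q/2}$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with the upper bound in Theorem~\ref{th:fixed}. Packing the vectors $e_i$ on the sphere gives only $O(\eps^{-(d-1)/2})$. To save one dimension, we show that the points $v_i/m_i$ lie near a hyperplane, and that within this hyperplane they are essentially determined by their directions.

\begin{proposition}\label{p:fixed}
The degree of a star in $\R^d$ is at most $C_d\,\eps^{1-d/2}$.
\end{proposition}

\begin{proof}
Here $C$ denotes various constants depending only on $d$. By~\eqref{eq:pack} we may assume that $\eps<1/8$. Normalize the star so that $m_1=-1$ and $|m_i|\leq1$ for all $i$.

\emph{Step 1: $\sum_i\sqrt{|m_i|}\leq C$.}
Let $n\geq1$. If $m_i,m_j$ have opposite signs and $|m_i|,|m_j|\geq\exp(-n)$, then by Lemma~\ref{l:pair}
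\[
\langle e_i,-e_j\rangle\geq p\exp(-n\eps)\geq1-(n+1)\eps,\qquad\text{so}\qquad\|e_i+e_j\|\leq\sqrt{2(n+1)\eps}.
\]
Taking $j=1$ and using~\eqref{eq:pack}, we see that at most $Cn^{d/2}$ positive masses are at least $\exp(-n)$. Summation over $n$ gives $\sum_{m_i>0}\sqrt{m_i}\leq C$. The positive masses add up to at least $1$, so the largest of them is at least $C^{-2}$. Taking it as $m_j$, we get the same count for the negative masses for all $n\geq n_0(d)$, and therefore the same bound for their square roots.

\emph{Step 2.} Put $f_i=v_i/m_i$, $r_i=\|f_i\|=|m_i|^{-\eps}\geq1$, $u=f_1$ and $h_i=\langle f_i,u\rangle$. Then $u$ is a unit vector, and we claim that
\begin{equation}\label{eq:height}
|h_j-1|\leq C\eps\qquad\text{for all }j.
\end{equation}
Let $j\neq1$, and consider the numbers
\[
\sigma_{ij}=p\,m_im_j\min(r_i,r_j)^2-\langle v_i,v_j\rangle.
\]
By Lemma~\ref{l:pair} they are non-negative for $i\neq j$. Also $-\sigma_{jj}=\eps|m_j|^{2p}\leq\eps|m_j|$ and $\sigma_{1j}=m_j(h_j-p)$. Using $\sum v_i=0$ and $\sum m_i=0$, we obtain
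\begin{align*}
|m_j|\,|h_j-p|=\sigma_{1j}\leq\sum_{i\neq j}\sigma_{ij}
&=-\sigma_{jj}+p\,m_j\sum_im_i\big(\min(r_i,r_j)^2-1\big)\\
&\leq|m_j|\Big(\eps+\sum_i|m_i|(r_i^2-1)\Big).
\end{align*}
For $0<x\leq1$ we have $x(x^{-2\eps}-1)\leq2\eps x^{3/4}\ln(1/x)\leq8\eps\sqrt x$. So~\eqref{eq:height} follows from Step~1.

\emph{Step 3.} It suffices to count the indices whose masses have a given sign. For them the vectors $f_i/r_i$ coincide with $e_i$ up to a common sign. Write $f_i=h_iu+w_i$ and $\rho_i=\|w_i\|$. We use the elementary inequality
\[
\left\|\frac x{\|x\|}-\frac y{\|y\|}\right\|\leq\frac{2\|x-y\|}{\|y\|}.
\]
If $\rho_i\leq\sqrt\eps$, it gives $\|f_i/r_i-u\|\leq C\sqrt\eps$. By~\eqref{eq:pack} there are at most $C$ such indices.

For the remaining indices let $\omega_i=w_i/\rho_i$, a point of the unit sphere of $u^\perp$. Suppose that $i\neq j$, $\|\omega_i-\omega_j\|\leq\sqrt\eps$ and $\rho_i\leq\rho_j$. Lemma~\ref{l:pair} gives $\langle f_i,f_j\rangle\leq r_i^2=h_i^2+\rho_i^2$, whence
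\[
(1-\eps/2)\rho_i\rho_j-\rho_i^2\leq h_i(h_i-h_j)\leq C\eps.
\]
Dividing by $\rho_i>\sqrt\eps$, we get $\rho_j-\rho_i\leq C\sqrt\eps+\eps\rho_j/2$. As $r_j\geq\max(1,\rho_j)$,
\[
\|f_i-f_j\|\leq|h_i-h_j|+(\rho_j-\rho_i)+\rho_i\sqrt\eps\leq C\sqrt\eps\,r_j,
\]
and therefore $\|e_i-e_j\|\leq C\sqrt\eps$. By~\eqref{eq:pack}, a set of diameter at most $\sqrt\eps$ contains $\omega_i$ for at most $C$ indices $i$. The $(d-2)$-dimensional unit sphere is covered by $C\eps^{1-d/2}$ such sets.
\end{proof}

We turn to high dimensions. Lemma~\ref{l:window} with $P$ the identity allows about $\kappa N$ edges per unit length on the logarithmic scale of masses. The next lemma shows that windows at distance slightly more than $\ln N$ from each other have to share this amount, because they occupy almost orthogonal subspaces.

\begin{lemma}\label{l:share}
Fix $p$ and $b$, and put $L=\ln N+\sqrt{\ln N}$. As $d\to\infty$, the total weight of the windows of both signs with centres $y+nL$, $n\in\mathbb Z$, is at most $(\kappa+o(1))N$, uniformly over all $y\in\R$ and all stars in $\R^d$.
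\end{lemma}

\begin{proof}
Here the constants $C$ depend only on $p$ and $b$. Denote the windows by $W_\alpha$ and their centres by $y+n_\alpha L$. Put $\theta=\exp((2b-L)/q)=o(d^{-1/2})$. For large $d$ the windows are disjoint and $\theta\leq d^{-1/2}\leq1/2$. By Lemma~\ref{l:pair},
\begin{equation}\label{eq:theta}
\langle e_i,e_j\rangle\leq\theta^{\max(1,|n_\alpha-n_\beta|)}\qquad\text{for }i\in W_\alpha,\ j\in W_\beta,\ \alpha\neq\beta.
\end{equation}

\emph{Step 1: small windows.} Let $T$ be a union of some of the windows, each having at most $\lambda N$ elements. Take $S\subset T$ from Lemma~\ref{l:half}, and put $S_\alpha=S\cap W_\alpha$, $s_\alpha=|S_\alpha|$. Then
\[
\langle e_{S_\alpha},e_{S_\beta}\rangle\leq C\,2^{-|n_\alpha-n_\beta|}\,s_\alpha^ps_\beta^p.
\]
For $|n_\alpha-n_\beta|\leq1$ this follows from Lemma~\ref{l:window}(i). Otherwise it follows from~\eqref{eq:theta}, because $\theta^2\leq1/d$ and $s_\alpha^{1-p}\leq C\sqrt d$. Summing over $\alpha$ and $\beta$, we get
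\[
\frac{|T|^2}{2\pi d}\leq\|e_S\|^2\leq C\sum_\alpha s_\alpha^{2p}\leq C(\lambda N)^{2p-1}|T|,
\qquad\text{so}\qquad|T|\leq C\lambda^{2p-1}N.
\]
In particular, by Lemma~\ref{l:window}(i), all the windows together have at most $CN$ elements. Now fix $\lambda\in(0,1)$ and call $W_\alpha$ \emph{large} if $|W_\alpha|>\lambda N$. There are at most $C/\lambda$ large windows. Since $\phi$ is bounded, the others have total weight at most $C\lambda^{2p-1}N$.

\emph{Step 2: almost orthogonality.} Put $\Sigma_\alpha=\sum_{i\in W_\alpha}e_ie_i^{\top}$ and $c_{ij}=\langle e_i,e_j\rangle$. We claim that for $\alpha\neq\beta$
\begin{equation}\label{eq:trace}
\tr\Sigma_\alpha\Sigma_\beta=\sum_{i\in W_\alpha,\ j\in W_\beta}c_{ij}^2=o(N^2/d).
\end{equation}
By~\eqref{eq:theta} and Lemma~\ref{l:window}(i),
\[
\sum|c_{ij}|=2\sum(c_{ij})_+-\langle e_{W_\alpha},e_{W_\beta}\rangle\leq CN^2\theta+CN^{2p}=o(N^2/\sqrt d).
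\]
Fix $K\geq1$ and let $s=K/\sqrt d$. The terms with $|c_{ij}|\leq s$ thus contribute $o(N^2/d)$ to~\eqref{eq:trace}. In all other terms $c_{ij}<-s$. For given $j$ and $t>0$, the set $S=\{i\in W_\alpha:c_{ij}<-t\}$ satisfies $t|S|\leq\|e_S\|\leq C|S|^p$, so $|S|\leq Ct^{-q}$. Sum over $t=s,2s,4s,\dots$ and then over $j$. Since $q>2$, the other terms contribute at most $CNs^{2-q}=CK^{2-q}N^2/d$. As $K$ is arbitrary, \eqref{eq:trace} follows.

\emph{Step 3: large windows.} For a large window let $P_\alpha$ be the spectral projection of $\Sigma_\alpha$ corresponding to the eigenvalues at least $\lambda^4N/d$, and let $r_\alpha$ be its rank. The other eigenvalues add up to $\sum_{i\in W_\alpha}\|e_i-P_\alpha e_i\|^2$, which is therefore at most $\lambda^4N$. By the Cauchy--Schwarz inequality and Lemma~\ref{l:window},
\[
F(W_\alpha)\leq\kappa\,(r_\alpha+q)^{q/2}+C\lambda^2N.
\]
We have $P_\alpha\leq\frac d{\lambda^4N}\Sigma_\alpha$ as quadratic forms, so~\eqref{eq:trace} gives $\tr P_\alpha P_\beta=o(d)$ for $\alpha\neq\beta$. Hence the sum $r=\sum r_\alpha$ over the large windows satisfies
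\[
r^2=\Big(\tr\sum P_\alpha\Big)^2\leq d\,\tr\Big(\big(\textstyle\sum P_\alpha\big)^2\Big)=d\,(r+o(d)),
\]
and $r\leq(1+o(1))d$. Since $q/2>1$, we get $\sum(r_\alpha+q)^{q/2}\leq(r+Cq/\lambda)^{q/2}\leq(1+o(1))N$.

Altogether, the total weight is at most $(\kappa+o(1)+C\lambda+C\lambda^{2p-1})N$, and $\lambda$ may be taken arbitrarily small.
\end{proof}

\begin{proposition}\label{p:high}
For fixed $p$ and $d\to\infty$ one has $D(p,d)\leq(\kappa+o(1))N\ln N$.
\end{proposition}

\begin{proof}
Take a star of degree $k$ and integrate the bound of Lemma~\ref{l:share} over $y\in[0,L]$. Every index contributes exactly $\int_{-b}^b\phi$ to the integral of the total weight. So $k\int_{-b}^b\phi\leq(\kappa+o(1))NL$. It remains to note that $L\sim\ln N$ and that $\int_{-b}^b\phi\to1$ as $b\to\infty$.
\end{proof}

The upper bound in Theorem~\ref{th:near} follows by compactness.

\begin{proposition}\label{p:near}
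For fixed $d\geq2$ and $p$ close enough to $1/2$, every star in $\R^d$ has degree at most $2d-1$.
\end{proposition}

\begin{proof}
Suppose that stars of degree $k\geq2d$ exist for a sequence $p\to1/2$. By~\eqref{eq:pack} their degrees are bounded. Normalize them so that $m_1=-1$ and $|m_i|\leq1$. Passing to a subsequence, we may assume that $k$, the signs of the masses and the order of the $|m_i|$ are constant, that the masses and their ratios converge (in $[-\infty,\infty]$), and that $e_i\to\bar e_i$.

Let $i\neq j$ and $t=m_j/m_i\in[-1,1]$. If $t<0$ or $t\to0$, then Lemma~\ref{l:pair} gives $\langle\bar e_i,\bar e_j\rangle\leq0$. Otherwise $g(t)\to0$, and~\eqref{eq:angle} gives the same.

Recall the classical fact that $\R^d$ contains at most $2d$ unit vectors with pairwise non-positive inner products, and that $2d$ such vectors form an orthonormal basis together with its negative. Indeed, project the vectors along one of them. Only this vector and its antipode vanish, and the inner products stay non-positive, so the bound follows by induction. In the case of equality every vector has an antipode, and hence is orthogonal to all the remaining vectors.

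So $k=2d$, and we may assume that $\bar e_2=-\bar e_1$. Put $T=\{3,\dots,k\}$. For $i\in T$ we have $\langle\bar e_1,\bar e_i\rangle=0$, so by Lemma~\ref{l:pair} the positive masses with indices in $T$ tend to $0$. Since $\sum m_i=0$ and $m_2\leq1$, it follows that $m_2\to1$ and that $\nu:=\max_{i\in T}|m_i|\to0$. Choose $l,j\in T$ with $|m_l|=\nu$ and $\bar e_j=-\bar e_l$. The vector $\bar e_j$ is orthogonal to $\bar e_i$ for $i\in T\setminus\{j,l\}$, so
\[
\langle v_j,v_1+v_2+v_j\rangle=-\langle v_j,v_{T\setminus\{j\}}\rangle=(1+o(1))\,(|m_j|\nu)^p.
\]
On the other hand, by~\eqref{eq:star} and $m_2=1+O(\nu)$,
\begin{align*}
2\langle v_j,v_1+v_2+v_j\rangle&=\|v_1+v_j\|^2-\|v_1\|^2+\|v_2+v_j\|^2-\|v_2\|^2\\
&\leq(1-m_j)^{2p}-1+(m_2+m_j)^{2p}-m_2^{2p}=O(|m_j|\nu).
\end{align*}
This is impossible, because $|m_j|\nu\to0$ and $p\to1/2$.
\end{proof}

\section{Examples of branching points of large degree}\label{sec:examples}

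All our examples are obtained by attaching many light edges to two or three heavy ones. This removes the need to balance the light edges.

\begin{definition}
A \emph{bundle} is a non-empty finite family of masses $a_i>0$ and vectors $x_i$, $i\in T$, such that $\|x_i\|=a_i^p$ and $\|x_S\|<a_S^p$ for all $S\subset T$ with $|S|\geq2$. It is \emph{acute} if $\langle x_S,x_{T\setminus S}\rangle>0$ for all non-empty $S\subsetneq T$.
\end{definition}

\begin{lemma}\label{l:glue}
\begin{itemize}
\item[(i)] If $\R^{d-1}$ contains an acute bundle of $n$ vectors, then $D(p,d)\geq n+2$.
\item[(ii)] If $\R^{d-2}$ contains a bundle of $n$ vectors, then $D(p,d)\geq n+3$.
\end{itemize}
\end{lemma}

\begin{proof}
In both parts let $u$ be a unit vector in one additional dimension, orthogonal to the bundle, and let $\delta\to+0$. For numbers $b_i=O(\delta)$ chosen below put
\[
m_i=\delta a_i,\qquad v_i=b_iu+\big(\delta^{2p}-b_i^2a_i^{-2p}\big)^{1/2}x_i,\qquad i\in T.
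\]
Then $\|v_i\|=m_i^p$ and $v_i=\delta^p(x_i+o(1))$. So for small $\delta$ the pairs $(m_i,v_i)$ form a bundle. Since $1<2p<2$, we have $\delta^{2p}=o(\delta)$ and $\delta^2=o(\delta^{2p})$.

(i) Take $b_i=p\delta a_i-\frac12\delta^{2p}(\langle x_i,x_T\rangle+s)$ with a parameter $s\in[-1,1]$. For $S\subset T$, uniformly in $s$,
\begin{align*}
\|u+v_S\|^2-(1+m_S)^{2p}&=2b_S+\|v_S\|^2-2p\delta a_S+O(\delta^2)\\
&=-\delta^{2p}\big(\langle x_S,x_{T\setminus S}\rangle+s|S|+o(1)\big).
\end{align*}
For $S=T$ the left-hand side is continuous in $s$ and has opposite signs at $s=\pm1$. So it vanishes at some $s=s(\delta)$, and necessarily $s(\delta)\to0$. For this $s$ and small $\delta$ it is negative for every non-empty $S\subsetneq T$, because the bundle is acute. Now add the vector $u$ with mass $1$ and the vector $-(u+v_T)$ with mass $-(1+m_T)$. We have verified~\eqref{eq:star} for all sets avoiding the last vector, and the other sets are their complements. So we have a star of degree $n+2$, and Lemma~\ref{l:star} applies.

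(ii) Take $b_i=\frac p2\delta a_i$. For small $\delta$ and every non-empty $S\subset T$,
\[
\|u+v_S\|^2=1+p\delta a_S+o(\delta)<(1+m_S)^{2p},\qquad
\langle v_S,u+v_{T\setminus S}\rangle=\tfrac p2\delta a_S+o(\delta)>0.
\]
Thus adding $u$ with mass $1$ gives an acute bundle of $n+1$ vectors in $\R^{d-1}$, and (i) applies.
\end{proof}

\begin{example}\label{ex:cross}
For $d\geq3$ take an orthonormal basis of $\R^{d-2}$ together with its negative, all with unit masses. Then $\|x_S\|\leq|S|^{1/2}<|S|^p$ for $|S|\geq2$. By Lemma~\ref{l:glue}(ii), $D(p,d)\geq2d-1$. For $d=2$ the same bound follows from Lemma~\ref{l:glue}(i) with $n=1$.
\end{example}

Example~\ref{ex:cross} and Proposition~\ref{p:near} prove Theorem~\ref{th:near}. The next statement and Proposition~\ref{p:fixed} prove Theorem~\ref{th:fixed}.

\begin{proposition}
$D(p,d)\geq c_d\,\eps^{1-d/2}$ for some $c_d>0$.
\end{proposition}

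\begin{proof}
We may assume that $d\geq3$. Put $\Delta=\sqrt{12d\eps}$. In a cap of angular radius $\pi/5$ on the unit sphere of $\R^{d-1}$ choose a maximal set of points $x_i$ with pairwise distances at least $\Delta$. The balls of radius $\Delta$ around them cover the cap, so there are at least $c_d\,\eps^{1-d/2}$ points. Give them unit masses. All inner products $\langle x_i,x_j\rangle$ are positive, so by Lemma~\ref{l:glue}(i) it suffices to check that this is a bundle.

Let $|S|=s\geq2$ and $\bar x=x_S/s$. Put
\[
\sigma^2:=1-\|\bar x\|^2=\frac1s\sum_{i\in S}\|x_i-\bar x\|^2=\frac1{2s^2}\sum_{i,j\in S}\|x_i-x_j\|^2\geq\frac{\Delta^2}4.
\]
At least $s/2$ of the points lie within distance $\sqrt2\,\sigma$ of $\bar x$, so $s/2\leq(1+3\sigma/\Delta)^{d-1}$. Since $\sigma/\Delta\geq1/2$,
\[
\ln s\leq\ln2+3(d-1)\frac\sigma\Delta\leq6d\,\frac{\sigma^2}{\Delta^2}=\frac{\sigma^2}{2\eps}.
\]
Hence $\|x_S\|^2=s^2(1-\sigma^2)\leq s^2(1-2\eps\ln s)<s^{2-2\eps}=s^{2p}$.
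\end{proof}

The last example has random directions, and its masses form a geometric progression. We use three standard estimates; see~\cite{blm,ver}.
\begin{itemize}
\item An $\ell$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t>0$ with probability at most $\exp(-t^2/(2\ell^2))$.
\item A uniform random unit vector $e\in\R^d$ and a fixed unit vector $u$ satisfy $|\langle e,u\rangle|>t$ with probability at most $2\exp(-ct^2d)$, where $c>0$ is an absolute constant.
\item For $0<\eta<1$ there is a set $U$ of at most $(3/\eta)^d$ unit vectors such that $(1-\eta)\|x\|\leq\max_{u\in U}\langle x,u\rangle$ for all $x\in\R^d$.
\end{itemize}

\begin{proposition}\label{p:random}
For fixed $p$ and $d\to\infty$ one has $D(p,d)\geq(\kappa-o(1))N\ln N$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1/2)$ and put
\[
n=(1-\eta)^{4q}\kappa N,\qquad T=\{1,\dots,\lfloor(1-\eta)n\ln N\rfloor\},\qquad a_i=\exp(i/n)\in[1,N^{1-\eta}].
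\]
Let $G_i$, $i\in T$, be independent standard Gaussian vectors in $\R^d$, let $e_i=G_i/\|G_i\|$ and $x_i=a_i^pe_i$. We show that this is a bundle with probability tending to $1$. Then Lemma~\ref{l:glue}(ii) gives $D(p,d+2)\geq(1-\eta)^{4q+1}\kappa N\ln N$ for large $d$, which suffices since $\eta$ is arbitrary.

Put $\Lambda=\ln d$. As $|T|$ is bounded by a polynomial in $d$, with probability tending to $1$
\begin{equation}\label{eq:typical}
\|G_i\|\geq(1-\eta)\sqrt d\quad\text{for all }i,\qquad|\langle e_i,e_j\rangle|\leq\Lambda/\sqrt d\quad\text{for all }i\neq j.
\end{equation}
Call a non-empty set $S\subset T$ \emph{spread} if $a_S\geq\Lambda\max_{i\in S}a_i$.

\emph{Step 1: spread sets.} For $s\geq1$ let $\mathcal F_s$ be the family of sets $S\subset T$ such that $a_S\leq s$ and $a_i\leq s/\Lambda$ for all $i\in S$. For a unit vector $u$ put
\[
X_{s,u}=\max_{S\in\mathcal F_s}\sum_{i\in S}a_i^p\langle G_i,u\rangle.
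\]
For every $t>0$ we have $X_{s,u}\leq ts+\sum_{i\in T}(a_i^p\langle G_i,u\rangle-ta_i)_+$. Comparison with the integral shows that $\sum_{i\in\mathbb Z}\phi(i/n+y)\leq n':=n+\int|\phi'|$ for all $y$. So by~\eqref{eq:phi}, with $t=(\gamma n'/s)^{1/q}$,
\[
\E X_{s,u}\leq ts+\frac{\gamma n'}{q-1}\,t^{1-q}=\frac{(\gamma n')^{1/q}}p\,s^p=\big((1-\eta)^4+o(1)\big)\sqrt d\,s^p.
\]
For $S\in\mathcal F_s$ we have $\sum_{i\in S}a_i^{2p}\leq s(s/\Lambda)^{2p-1}$. Therefore $X_{s,u}$ is an $s^p\Lambda^{1/2-p}$-Lipschitz function of the independent standard Gaussian variables $\langle G_i,u\rangle$. It exceeds its mean by $\Lambda^{(1-2p)/4}\sqrt d\,s^p=o(\sqrt d\,s^p)$ with probability at most $\exp(-d\Lambda^{p-1/2}/2)$.

Take the union bound over $u\in U$ and over the $O(\ln d)$ integer powers $s$ of $1/(1-\eta)$ lying in $[1,2a_T]$. Since $\Lambda^{p-1/2}\to\infty$, with probability tending to $1$ we have, for all these $s$,
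\[
\max_{S\in\mathcal F_s}\Big\|\sum_{i\in S}a_i^pG_i\Big\|\leq\big((1-\eta)^3+o(1)\big)\sqrt d\,s^p.
\]
The family $\mathcal F_s$ is closed under taking subsets, so~\eqref{eq:conv} and~\eqref{eq:typical} give $\|x_S\|\leq((1-\eta)^2+o(1))s^p$ for all $S\in\mathcal F_s$. A spread set $S$ belongs to $\mathcal F_s$ for one of our values $s\in[a_S,a_S/(1-\eta)]$. Hence $\|x_S\|<a_S^p$ for all spread sets once $d$ is large.

\emph{Step 2: the other sets.} We argue by induction on $|S|$. Suppose that $|S|\geq2$ and $S$ is not spread. Let $j=\max S$, $J=S\setminus\{j\}$ and $t=a_J/a_j<\Lambda$. We know that $\|x_J\|\leq a_J^p$. The function $g$ is increasing and concave on $[0,\infty)$, with $g(0)=0$ and $g(1)=4^p-2>0$. So
\[
a_S^{2p}-a_j^{2p}-a_J^{2p}=a_j^{2p}g(t)\geq a_j^{2p}g(1)\min(t,1)\geq\frac{g(1)}\Lambda\,a_j^{2p}\,t.
\]
On the other hand, $a_i^p\leq a_i$ and $a_j^{1-p}\leq d^{(1-\eta)/2}$, so by~\eqref{eq:typical}
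\[
2\langle x_j,x_J\rangle\leq\frac{2\Lambda}{\sqrt d}\,a_j^pa_J\leq2\Lambda d^{-\eta/2}\,a_j^{2p}\,t.
\]
For large $d$ we have $2\Lambda d^{-\eta/2}<g(1)/\Lambda$, and thus $\|x_S\|^2<a_S^{2p}$.
\end{proof}

Propositions~\ref{p:high} and~\ref{p:random} prove Theorem~\ref{th:high}.

\section{Open questions}

The exact value of $D(p,d)$ for $d\geq3$ remains unknown when $p$ is not close to $1/2$, and our proof gives no explicit $p_d$. For which $p$ does a branching point of degree $6$ first appear in $\R^3$? Is $D(p,d)$ monotone in $p$?

We do not know whether $(1-p)^{d/2-1}D(p,d)$ has a limit as $p\to1$. For $d\geq4$ the construction suggests a connection with the density of sphere packings in $\R^{d-2}$.

Theorems~\ref{th:high} and~\ref{th:near} describe the two sides of a transition: the degree is linear in $d$ if $p$ tends to $1/2$ fast enough, and superlinear if $p>1/2$ is fixed. It would be interesting to find a formula valid when $p$ and $d$ vary together.

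\end{document}
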